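\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}

\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}\def\Hy{{\mathbb H}}
\def\cD{{\mathcal D}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cX{{\mathcal X}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}

\title[Mori dream fibres and the generic nef cone]{Mori dream fibres and the nef cone of the generic fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

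\begin{document}

\begin{abstract}
We study whether a Zariski dense set of Mori dream fibres forces the nef cone of the generic fibre of a family to be rational polyhedral. For rational surfaces with an effective anticanonical divisor we prove that it does, in any characteristic, unless the admissible group of the surface is infinite and virtually abelian. Conversely, every polyhedral complex Looijenga pair with such a group belongs to a family for which the statement fails. We also construct a rational surface over $\Q$ whose nef cone has an irrational extremal ray, although its reduction modulo every odd prime is a Mori dream space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The birational contractions of a Mori dream space are encoded in finitely many rational polyhedral cones of divisors \cite{HK}. The study of these cones in families goes back to Wi\'sniewski \cite{Wi}, who proved that the nef cone is constant in a smooth family of Fano manifolds. De Fernex and Hacon \cite{dFH} obtained the analogous statement for the movable and effective cones. More recently Choi, Li and Zhou \cite{CLZ} showed that all these cones are generically constant in families of Fano type. They also asked whether a projective fibration with a Zariski dense set of Mori dream fibres is a Mori dream morphism over some open subset of the base \cite[Question 3.2]{CLZ}.

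Lee and Nagaoka \cite{LN} answered this in the negative, with a family of rational surfaces carrying an anticanonical cycle. In their family, however, the nef cone is rational polyhedral and the same on all fibres. What fails on the generic fibre is only the semiampleness of nef divisors. Let us call a variety \emph{polyhedral} if its nef cone is rational polyhedral. Their example leaves open the numerical part of the question, which we formulate as follows:

\smallskip
\emph{If the Mori dream fibres of a family are Zariski dense, is the geometric generic fibre polyhedral, and is the nef cone constant over an open subset of the base?}
\smallskip

In this paper we show that the answer is negative in general. For rational surfaces with an anticanonical cycle we determine exactly when it can fail. The answer depends on a single deformation invariant, which in the case of cycles was studied by Gross, Hacking and Keel \cite{GHK} and by Friedman \cite{Fr}.

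\begin{definition}\label{def:adm}
Let $X$ be a smooth projective rational surface over an algebraically closed field, and let $D\in|-K_X|$ have irreducible components $D_i$. Let $\Lambda\subset\Pic(X)$ be the orthogonal complement of the $D_i$, and let $\cM$ be the set of effective classes $E$ with $E^2=K_X\cdot E=-1$. The \emph{admissible group} $\Gamma(X,D)$ consists of the isometries of $\Pic(X)$ that fix every $D_i$ and preserve both the positive cone and $\cM$.
\end{definition}

This is a discrete group of isometries of a hyperbolic space, not necessarily of finite covolume. Our first result is positive, and holds in equal or mixed characteristic.

\begin{theorem}\label{thm:positive}
Let $\cX\to B$ be a smooth projective family of rational surfaces over an integral Noetherian scheme. Let $X$ be its geometric generic fibre, and let $D\in|-K_X|$. Assume that $\Gamma(X,D)$ is either finite or not virtually abelian, and that the points of $B$ with polyhedral geometric fibre are Zariski dense.

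Then $X$ is polyhedral, and specialization identifies $\Nef(X)$ with the nef cone of every geometric fibre over a nonempty open subset of $B$. If moreover the limit set of $\Gamma(X,D)$ spans $\Lambda_\R$, then $X$ is a Mori dream space.
\end{theorem}

We say that $(X,D)$ is a \emph{Looijenga pair} if $D$ is a cycle of at least three smooth rational curves. For these pairs the hypothesis on the group is sharp.

\begin{theorem}\label{thm:negative}
Let $(X_0,D)$ be a complex Looijenga pair such that $X_0$ is polyhedral and $\Gamma(X_0,D)$ is infinite and virtually abelian. Then $(X_0,D)$ is a fibre of a smooth projective family of Looijenga pairs over an algebraic torus, whose Mori dream fibres are Zariski dense and whose geometric generic fibre is not polyhedral. The nef cone takes infinitely many values on every Zariski dense set of Mori dream fibres.
\end{theorem}

When $D$ is negative semidefinite but not definite, this phenomenon is close to known results on Halphen surfaces. See the finite generation criterion of Artebani and Laface \cite{AL}, the count of $(-1)$-curves by Laface and Testa \cite{LT}, and the polyhedral primes of Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}. When $D$ is negative definite, the generic nef cone may even be irrational. We give an example in which all the negative curves of all the fibres can be listed. We write $f_n$ for the Fibonacci numbers, with $f_0=0$, $f_1=1$.

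\begin{theorem}\label{thm:fib}
There is a smooth projective family of rational surfaces of Picard number $12$ over $\Spec\Z[q,q^{-1}]$ whose geometric fibres $X_q$ have the following properties.
\begin{enumerate}
\item Suppose that $q$ has finite order $m$, and let $z$ be the least positive integer such that $m$ divides $f_{2z}$. Then $X_q$ is a Mori dream space, and its Mori cone has exactly $2z+14$ extremal rays.
\item If $q$ has infinite order, then $X_q$ contains infinitely many $(-1)$-curves, and $\Nef(X_q)$ has an irrational extremal ray.
\end{enumerate}
\end{theorem}

Over $\overline{\mathbb F}_p$ every closed fibre of this family is thus a Mori dream space, while the generic nef cone is irrational. Setting $q=2$ gives the surface over $\Q$ announced in the abstract. The family also yields a bounded set of Mori dream threefolds with big anticanonical class and an unbounded number of small modifications (Corollary \ref{cor:threefold}). We do not settle the question of whether a dense set of fibres of Fano type forces the generic fibre to be of Fano type \cite[Question 1.1]{CLZ}.

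\medskip\noindent{\bf Outline.} Section \ref{sec:prelim} recalls facts on hyperbolic lattices and anticanonical surfaces. Section \ref{sec:refl} contains the main new ingredient, a uniform bound for the lattices spanned by the roots of reflection subgroups of finite index. Theorems \ref{thm:positive} and \ref{thm:negative} are proved in Sections \ref{sec:generic} and \ref{sec:torsion}, and Theorem \ref{thm:fib} in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Surfaces are smooth and projective over an algebraically closed field, of arbitrary characteristic unless otherwise stated. Curves are irreducible and reduced, and a curve is \emph{negative} if its self-intersection is. A rational surface is a Mori dream space if it is polyhedral and all its nef divisors are semiample.

\subsection{Hyperbolic lattices, chambers and limit sets}

We refer to \cite{Ra,Vi} for the facts recalled here. Let $L$ be a lattice of signature $(1,n)$. Let $\cP\subset L_\R$ be one of the two closed halves of the cone $x^2\geq0$, and let $\Hy=\{x\in\cP: x^2=1\}$, with the distance given by $\cosh d(x,y)=x\cdot y$. Two nonzero vectors of $\cP$ have positive product, unless they are isotropic and proportional. For $x,y\in\Hy$ the vector $e^{d(x,y)}y-x$ lies in $\cP$, so that
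\begin{equation}\label{eq:lip}
x\cdot\xi\leq e^{d(x,y)}\,y\cdot\xi\qquad\text{for every }\xi\in\cP.
\end{equation}

A \emph{root} is a vector $\beta\in L$ with $\beta^2=-2$. It defines a reflection $s_\beta(x)=x+(x\cdot\beta)\beta$ and a \emph{wall} $\beta^\perp$. Only finitely many roots have bounded product with a given point of $\Hy$, and the walls are locally finite in $\Hy$.

A \emph{root system} is a set $R$ of roots that is stable under its own reflections; these generate a group $W(R)$. The \emph{chambers} of $R$ are the components of the complement of its walls in the interior of $\cP$, and $W(R)$ permutes them simply transitively. In particular, for root systems $R'\subset R$, the index $[W(R):W(R')]$ is the number of chambers of $R$ contained in a chamber of $R'$. If $x,y\in\Hy$ lie in the same chamber of $R$, then
\begin{equation}\label{eq:dirichlet}
d(x,y)\leq d(x,wy)\qquad\text{for every }w\in W(R).
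\end{equation}

Let $\Gamma$ be a group of isometries of $L$ preserving $\cP$. Its \emph{limit set} is the set of isotropic rays at which an orbit $\Gamma o\subset\Hy$ accumulates. It is unchanged on passing to a subgroup of finite index. We denote its linear span by $V(\Gamma)\subset L_\R$. Since $wo-o$ lies in the span of $R$ for $w\in W(R)$, that span contains $V(W(R))$.

The limit set is empty exactly when $\Gamma$ is finite, and has at most two points exactly when $\Gamma$ is virtually abelian. A limit point is \emph{conical} if a geodesic ray ending at it contains an unbounded sequence of points at bounded distance from $\Gamma o$. If $\Gamma$ is not virtually abelian, then it contains a Schottky group, and all its orbits in the limit set are dense. Every nonempty open subset of the limit set then contains uncountably many conical points.

\begin{lemma}\label{lem:finite}
Let $\Pi\subset\cP$ be a rational polyhedral cone.
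\begin{enumerate}
\item For every $c>0$, only finitely many $x\in\Pi\cap L$ satisfy $x^2=c$.
\item Only finitely many roots take both positive and negative values on $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be nonzero generators of the monoid $\Pi\cap L$. If $x=\sum n_iv_i$ has square $c>0$, then $x\cdot v_i\geq1$ for all $i$, so $\sum n_i\leq c$. This proves (1).

For a root $\beta$ as in (2) there are generators $x,y$ with $a=\beta\cdot x>0$ and $b=-\beta\cdot y>0$. They span a plane of signature $(1,1)$, whose orthogonal complement is negative definite. The square of the projection of $\beta$ to this plane therefore satisfies
$$-\frac{a^2y^2+2ab\,(x\cdot y)+b^2x^2}{(x\cdot y)^2-x^2y^2}\geq-2.$$
Hence $ab\leq x\cdot y$. For each of the finitely many choices of $x,y,a,b$, the root $\beta$ lies in a bounded set.
\end{proof}

\subsection{Anticanonical surfaces}

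Let $(X,D)$ be as in Definition \ref{def:adm}, and put $L=\Pic(X)$, $\Gamma=\Gamma(X,D)$. We denote by $\Delta(X)$ the set of $(-2)$-curves disjoint from $D$, and by $T(X)\subset\Lambda$ the group of classes whose restriction to $D$ is trivial. Finally we set
$$\cN=\{x\in\cP: x\cdot D_i\geq0\text{ for all }i,\ \ x\cdot E\geq0\text{ for all }E\in\cM\}.$$
This cone is $\Gamma$-invariant. The results of this subsection are essentially known, see \cite{Lo,GHK,Fr} for cycles and \cite{Ha} in general. We include proofs in the generality that we need.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A negative curve is a component of $D$, a $(-1)$-curve, or an element of $\Delta(X)$. Hence
$$\Nef(X)=\{x\in\cN: x\cdot C\geq0\text{ for all }C\in\Delta(X)\}.$$
\item If $E^2=K_X\cdot E=-1$, then $E$ or $-E$ is effective.
\item If $\beta\in T(X)$ is a root, then $\beta$ or $-\beta$ is effective.
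\item For $C\in\Delta(X)$ we have $s_C\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the adjunction formula $C^2=2p_a(C)-2+D\cdot C$. In (2), Riemann--Roch gives $\chi(E)=1$, so $E$ or $K_X-E=-D-E$ is effective.

For (3), note that $\HH^1(\cO_D)\simeq\HH^2(K_X)$ is nonzero, and consider the exact sequence
\begin{equation}\label{eq:seq}
\HH^1(X,\beta)\to\HH^1(\cO_D)\to\HH^2(X,\beta+K_X)=\HH^0(X,-\beta)^\vee,
\end{equation}
which is valid for every $\beta\in T(X)$. If $-\beta$ is not effective, then $h^1(\beta)\geq1$ and $h^2(\beta)=0$. As $\chi(\beta)=0$, the class $\beta$ is effective.

For (4), let $A$ be ample. The class $A'=A+\frac12(A\cdot C)C$ is fixed by $s_C$ and is positive on every curve other than $C$. Let $E\in\cM$. It is not a multiple of $C$, because $K_X\cdot E\neq0$, and so $s_C(E)\cdot A'=E\cdot A'>0$. Thus $-s_C(E)$ is not effective, and $s_C(E)\in\cM$ by (2).
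\end{proof}

Let $W(X)\subset\Gamma$ be generated by the $s_C$, $C\in\Delta(X)$, and let $R(X)=W(X)\cdot\Delta(X)$. This is a root system contained in $T(X)$. By Lemma \ref{lem:basic}~(3) the ample cone lies in a single chamber $P(X)$ of $R(X)$, and by Lemma \ref{lem:basic}~(1)
\begin{equation}\label{eq:nef}
\Nef(X)=\cN\cap\overline{P(X)}.
\end{equation}

\begin{lemma}\label{lem:index}
If $X$ is polyhedral, then $W(X)$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
Fix an ample class $A$. By \eqref{eq:nef}, every coset $W(X)\gamma$ contains an element $\gamma'$ such that $\gamma'A$ is nef. There are finitely many possibilities for $\gamma'A$ by Lemma \ref{lem:finite}~(1), and the stabilizer of $A$ is finite.
\end{proof}

\begin{lemma}\label{lem:mds}
If $X$ is polyhedral and $T(X)$ has finite index in $\Lambda$, then $X$ is a Mori dream space.
\end{lemma}

\begin{proof}
Let $M\neq0$ be nef. We show that it is semiample. By \cite[Theorem III.1 (a)]{Ha}, a nef class of anticanonical degree at least two on an anticanonical rational surface is base point free. We may thus assume $M\cdot D=0$. Then $M\in\Lambda$, and after taking a multiple $M\in T(X)$.

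If $M^2=0$, then $\chi(M)=1$ and \eqref{eq:seq} gives $h^0(M)\geq2$. The moving part of $|M|$ is nef and orthogonal to $M$. It is therefore proportional to $M$ and of square zero, hence base point free.

If $M^2>0$, then $M$ is effective by Riemann--Roch. A nef and big effective divisor $G$ is numerically $1$-connected, so $h^0(\cO_G)=1$ by Ramanujam's lemma. As $\HH^1(\cO_X)=0$, we get $\HH^1(-M)=0$, and by duality $\HH^1(M-D)=0$. So the base locus of $|M|$ is disjoint from $D$. The curves of $\Delta(X)$ orthogonal to $M$ can be contracted to rational double points of a projective surface, and $M$ descends to a line bundle $M'$ on it \cite{Ar}. Now $M'$ has positive degree on every curve in its base locus. A line bundle that is ample on its base locus is semiample, by the Zariski--Fujita theorem \cite{Fu}.
\end{proof}

\subsection{Marked families}\label{ssec:marked}

A \emph{marked family} over an integral Noetherian scheme $B$ consists of:
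\begin{itemize}
\item a smooth projective morphism $\cX\to B$ whose geometric fibres $X_b$ are rational surfaces;
\item a relative effective divisor $\cD=\sum m_i\cD_i$, anticanonical on the fibres, such that the $\cD_i$ restrict to distinct curves on every $X_b$;
\item a lattice $L\subset\Pic(\cX)$ restricting isomorphically onto every $\Pic(X_b)$.
\end{itemize}
A family as in Theorem \ref{thm:positive} becomes marked after shrinking $B$ and passing to a finite flat cover. Indeed, the Picard lattice of the geometric generic fibre is unimodular, and it embeds isometrically in that of any other fibre, which has the same rank $10-K^2$.

Let $A\in L$ be the class of a relatively ample line bundle. By Lemma \ref{lem:basic}~(2), on every fibre
$$\cM=\{E\in L: E^2=K\cdot E=-1,\ E\cdot A>0\}.$$
Hence $\cP$, $\Lambda$, $\cM$, $\cN$ and $\Gamma$ do not depend on the fibre. For $\lambda\in L$, the set of $b\in B$ with $\lambda\in T(X_b)$ is constructible, by generic flatness and base change.

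\begin{lemma}\label{lem:compare}
Let $X_0$ be a polyhedral fibre of a marked family, and let $R'\subset R(X_0)$ be a root system such that $W(R')$ has finite index in $W(X_0)$. Then there are a rational polyhedral cone $\Pi$ and a finite set of roots $\Sigma$ such that
$$\Nef(X_b)=\{x\in\Pi: x\cdot\beta\geq0\text{ for all }\beta\in\Sigma\cap T(X_b)\}$$
for every geometric fibre with $R'\subset T(X_b)$. In particular these fibres are polyhedral.
\end{lemma}

\begin{proof}
Let $P'$ be the chamber of $R'$ containing $A$, and put $\Pi=\cN\cap\overline{P'}$. By \eqref{eq:nef}, this convex cone is the union of finitely many $W(X_0)$-translates of $\Nef(X_0)$, so it is rational polyhedral. Let $\Sigma$ be the set of roots that are positive on $A$ and negative somewhere on $\Pi$. It is finite by Lemma \ref{lem:finite}~(2).

Suppose $R'\subset T(X_b)$. By Lemma \ref{lem:basic}~(3), the ample cone of $X_b$ meets no wall of $R'$, so $\Nef(X_b)\subset\Pi$. By the same result the classes in $\Sigma\cap T(X_b)$ are effective. On the other hand, a curve of $\Delta(X_b)$ either belongs to $\Sigma\cap T(X_b)$ or is nonnegative on $\Pi$. The formula follows from Lemma \ref{lem:basic}~(1).
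\end{proof}

\section{Reflection subgroups of finite index}\label{sec:refl}

\begin{setup}\label{setup:refl}
In this section $L$ is a lattice of signature $(1,n)$, and $\Gamma$ is a group of isometries of $L$ that preserves $\cP$ and is not virtually abelian. We put $V=V(\Gamma)$.
\end{setup}

\begin{theorem}\label{thm:refl}
In Set-up \ref{setup:refl} there is an integer $N>0$ with the following property. If $R$ is a root system such that $W(R)$ is a subgroup of finite index of $\Gamma$, then the subgroup $\Z R$ of $L$ generated by $R$ contains $N(V\cap L)$.
\end{theorem}

When $\Gamma$ has finite covolume, this follows from Nikulin's results on narrow parts of hyperbolic polyhedra \cite{Ni}. From his method we borrow the idea of looking at a chamber as far as possible from a given point. Our chambers may have infinite volume, so we replace his explicit estimates by a limiting argument.

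Assume that the theorem is false. Then there are root systems $R_k$, $k\geq1$, such that $W(R_k)$ has finite index in $\Gamma$ and
\begin{equation}\label{eq:bad}
k!\,(V\cap L)\not\subset\Z R_k.
\end{equation}
These properties are preserved if $R_k$ is replaced by a $\Gamma$-translate. Fix a point $o\in\Hy$ that lies on the wall of no root of $L$; the same then holds for every point of $\Gamma o$. We reach a contradiction in four steps.

\begin{step}\label{step:limit}
After translating the $R_k$ and passing to a subsequence, there are a root system $R_\infty$ and a nonzero $\xi\in\cP$ with the following properties. Each element of $R_\infty$ lies in $R_k$ for $k\gg0$, and the chamber $P_\infty$ of $R_\infty$ containing $o$ satisfies
\begin{equation}\label{eq:horo}
y\cdot\xi\leq1\qquad\text{for every }y\in\Gamma o\cap P_\infty.
\end{equation}
\end{step}

\begin{proof}
Let $P_k$ be the chamber of $R_k$ containing $o$. Each $W(R_k)$-orbit in $\Gamma o$ meets $P_k$ exactly once, so $\Gamma o\cap P_k$ is finite. Choose a point $\gamma_ko$ of this set at maximal distance from $o$. Replace $R_k$ and $P_k$ by their images under $\gamma_k^{-1}$, and put $o_k=\gamma_k^{-1}o$. We still have $o\in P_k$, and now
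$$y\cdot o_k\leq o\cdot o_k\qquad\text{for every }y\in\Gamma o\cap P_k.$$

The vectors $o_k/(o\cdot o_k)$ lie in the compact set $\{x\in\cP:x\cdot o=1\}$, so we may assume that they converge to some $\xi$ in it. As $L$ is countable, we may also assume that every root lies either in almost all the $R_k$ or in finitely many of them. The roots of the first kind form a root system $R_\infty$, possibly empty.

Let $y\in\Gamma o\cap P_\infty$. Only finitely many roots of $L$ have a wall separating $y$ from $o$, and none of them is in $R_\infty$. Hence $y\in P_k$ for $k\gg0$, and \eqref{eq:horo} follows in the limit.
\end{proof}

\begin{step}\label{step:u}
There is $u\in L_\R$ that is orthogonal to $R_\infty$ but not to $V$.
\end{step}

\begin{proof}
Otherwise the span of $R_\infty$ contains $V$. Then finitely many elements of $R_\infty$ generate a group containing $N(V\cap L)$ for some $N>0$. They lie in $R_k$ for $k\gg0$, against \eqref{eq:bad}.
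\end{proof}

Consider now a conical limit point of $\Gamma$ that is not orthogonal to $u$. The geodesic ray joining $o$ to it can be written as
$$x(t)=e^t\eta+e^{-t}\eta',\qquad t\geq0,$$
where $\eta,\eta'\in\cP$ are isotropic and $\eta$ spans the limit point.

\begin{step}\label{step:tail}
There is $w\in W(R_\infty)$ such that $x(t)\in wP_\infty$ for $t\gg0$.
\end{step}

\begin{proof}
It suffices to show that the ray meets finitely many walls of $R_\infty$. Suppose that $\beta_j\cdot x(t_j)=0$ for infinitely many distinct $\beta_j\in R_\infty$. By local finiteness, $t_j\to\infty$ and $|\beta_j\cdot o|\to\infty$. The vectors $b_j=\beta_j/(\beta_j\cdot o)$ satisfy $b_j\cdot o=1$ and $b_j^2\to0$, so a subsequence converges to a nonzero isotropic vector $b\in\cP$.

From $b_j\cdot(\eta+e^{-2t_j}\eta')=0$ we get $b\cdot\eta=0$, so $b$ is proportional to $\eta$. But $b\cdot u=0$, whereas $\eta\cdot u\neq0$.
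\end{proof}

\begin{step}\label{step:prop}
The vector $\eta$ is proportional to $w\xi$.
\end{step}

\begin{proof}
Since the limit point is conical, there are $c>0$, $t_j\to\infty$ and $y_j\in\Gamma o$ with $d(x(t_j),y_j)\leq c$. We may assume $x(t_j)\in wP_\infty$. Replace $y_j$ by the point of its $W(R_\infty)$-orbit that lies in $wP_\infty$. It stays in $\Gamma o$, because $W(R_\infty)\subset\Gamma$, and its distance to $x(t_j)$ does not increase, by \eqref{eq:dirichlet}.

Now \eqref{eq:horo} gives $y_j\cdot w\xi\leq1$, and \eqref{eq:lip} gives
$$0\leq e^{t_j}\,\eta\cdot w\xi\leq x(t_j)\cdot w\xi\leq e^c.$$
Hence $\eta\cdot w\xi=0$, and the two vectors are proportional.
\end{proof}

By Step \ref{step:prop}, only countably many conical limit points are not orthogonal to $u$. By Step \ref{step:u}, the limit points not orthogonal to $u$ form a nonempty open subset of the limit set, and such a subset contains uncountably many conical points. This contradiction proves Theorem \ref{thm:refl}.

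\section{From special fibres to the generic fibre}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We may assume that the family is marked. Let $S\subset B$ be the dense set of points with polyhedral fibre. We first show that, after shrinking $B$, there are a point $0\in S$ and a root system $R'\subset R(X_0)$ such that $W(R')$ has finite index in $W(X_0)$ and $R'\subset T(X_b)$ for all $b\in B$.

If $\Gamma$ is finite, take any $0\in S$ and $R'=\emptyset$. Otherwise let $V$ and $N$ be as in Theorem \ref{thm:refl}. By Lemma \ref{lem:index},
$$N(V\cap L)\subset\Z R(X_b)\subset T(X_b)\qquad\text{for every }b\in S.$$
The inclusion $N(V\cap L)\subset T(X_b)$ is a constructible condition on $b$, so after shrinking $B$ it holds everywhere. There are finitely many cosets of $N(V\cap L)$ in $V\cap L$. Shrinking $B$ again, we may therefore assume that $V\cap T(X_b)$ does not depend on $b$.

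Choose $0\in S$ and put $R'=R(X_0)\cap V$, so that $R'\subset T(X_b)$ for all $b$. The reflection in a root $\beta\in R(X_0)$ belongs to $\Gamma$, hence preserves $V$. This forces $\beta\in V$ or $\beta\in V^\perp$. Since $V$ contains vectors of positive square, $V^\perp$ is negative definite. The reflections in $R(X_0)\cap V^\perp$ thus generate a finite group, which commutes with $W(R')$. So $W(R')$ has finite index in $W(X_0)$, as required.

By Lemma \ref{lem:compare} all geometric fibres, including $X$, are polyhedral, and $\Nef(X_b)$ depends only on the subset $\Sigma\cap T(X_b)$ of the finite set $\Sigma$. By constructibility this subset is constant on a nonempty open subset of $B$.

Finally, suppose that the limit set spans $\Lambda_\R$. Then $\Lambda=0$ if $\Gamma$ is finite, and $N\Lambda\subset T(X)$ otherwise. In both cases $X$ is a Mori dream space by Lemma \ref{lem:mds}.
\end{proof}

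\section{From torsion periods to Mori dream fibres}\label{sec:torsion}

For a Looijenga pair $(X,D)$ over a field $k$, the line bundles of multidegree zero on $D$ form a group isomorphic to $k^*$. Restriction to $D$ then defines the \emph{period} $\varphi:\Lambda\to k^*$, whose kernel is $T(X)$. If $p,p'$ are smooth points of $D$ on the same component, then $\cO_D(p-p')$ corresponds, up to inversion, to the ratio of their coordinates in $k^*$ (see \cite[\S2]{GHK}).

\begin{setup}\label{setup:torsion}
Let $(X_0,D)$ be as in Theorem \ref{thm:negative}, and put $R=R(X_0)$. By Lemma \ref{lem:index} the group $W(R)$ is infinite and virtually abelian. For $\varphi\in\Hom(\Lambda,\C^*)$ we consider the root system $R_\varphi=R\cap\ker\varphi$.
\end{setup}

\begin{lemma}\label{lem:dense}
In Set-up \ref{setup:torsion}, the torsion points $\varphi$ for which $W(R_\varphi)$ has finite index in $W(R)$ are Zariski dense in $\Hom(\Lambda,\C^*)$.
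\end{lemma}

\begin{proof}
The limit set of $W(R)$ has one or two points.

Suppose that it has two, so that they span a plane $V$ of signature $(1,1)$. As in Section \ref{sec:generic}, the group $W(R\cap V)$ has finite index in $W(R)$. It is an infinite dihedral group; let $g$ be an element of infinite order in it. Let $\beta\in R\cap V$, and let $\varphi$ be a point of finite order $m$ with $\varphi(\beta)=1$. Some power $g^k$, $k>0$, acts trivially on $\Lambda/m\Lambda$, and then $g^k\beta\in R_\varphi$. The reflections in $\beta$ and $g^k\beta$ generate a subgroup of finite index. So the closure of the set under consideration contains the hypersurface $\varphi(\beta)=1$ for every $\beta\in R\cap V$. There are infinitely many such hypersurfaces, which proves the claim in this case.

Suppose now that the limit set is a single ray. All reflections of $W(R)$ preserve it, so it is orthogonal to $R$. It also lies in the span of $R$, so it spans the radical of this rational subspace of $\Lambda_\R$. It is thus generated by a primitive vector $\delta\in\Lambda$.

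The lattice $(\delta^\perp\cap L)/\Z\delta$ is negative definite, so $R$ has finitely many classes modulo $\Z\delta$. Choose representatives $\beta_1,\dots,\beta_l\in R$. The set $\{a\in\Z:\beta_i+a\delta\in R\}$ contains $0$ and is stable under $(a,b)\mapsto2a-b$, because
$$s_{\beta_i+a\delta}(\beta_i+b\delta)=-\big(\beta_i+(2a-b)\delta\big).$$
It is therefore a subgroup $n_i\Z$.

Let $p$ be a prime dividing none of the nonzero $n_i$, and let $\varphi$ be a point of order $p$ with $\varphi(\delta)\neq1$. As $p$ varies, these points are Zariski dense. If $n_i\neq0$, then $\beta_i+a\delta\in R_\varphi$ for all $a$ in a coset of $pn_i\Z$. The function $(x\cdot\beta_i)/(x\cdot\delta)$ is then bounded on each chamber of $R_\varphi$. Hence such a chamber meets only finitely many walls of $R$, and $W(R_\varphi)$ has finite index in $W(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
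By \cite[Proposition 1.3]{GHK}, after blowing up some nodes of $D$ the pair $(X_0,D)$ is obtained from a smooth toric surface $Y$ by $r$ successive blow-ups at smooth points of the boundary. Let the centres move along their boundary components, and contract again the curves coming from the nodes. We get a marked family over $B=(\C^*)^r$ having $(X_0,D)$ as a fibre.

Blowing up nodes changes neither $\Lambda$ nor the period. Write $\lambda\in\Lambda$ as $M-\sum a_jE_j$, where $M\in\Pic(Y)$ and the $E_j$ are the exceptional classes. In suitable coordinates on $B$, the period of $X_t$ takes the value $c(\lambda)\prod t_j^{a_j}$ on $\lambda$, with $c(\lambda)$ independent of $t$. If all the $a_j$ vanish, then $M$ has degree zero on the toric boundary, and $\lambda=0$. So the period map $B\to\Hom(\Lambda,\C^*)$ is a translate of a surjective homomorphism of tori. In particular it is open, and the period of the geometric generic fibre $X$ is injective.

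It follows that $W(X)$ is trivial. As $\Gamma$ is infinite, $X$ is not polyhedral, by Lemma \ref{lem:index}. On the other hand, the fibres whose period is as in Lemma \ref{lem:dense} are Zariski dense. They are polyhedral by Lemma \ref{lem:compare}, and Mori dream spaces by Lemma \ref{lem:mds}.

If the last assertion were false, a dense set of fibres would share one rational polyhedral nef cone $\Pi$. Every curve of $X$ specializes to these fibres, so $\Pi\subset\Nef(X)$. Every ample class of $X$ is ample over an open subset of $B$, so $\Nef(X)\subset\Pi$. Then $X$ would be polyhedral, a contradiction.
\end{proof}

\section{An example: counting negative curves with Fibonacci numbers}\label{sec:example}

We now prove Theorem \ref{thm:fib}. Lattices $\Lambda$ of rank two governed by a Pell equation already occur among the examples of Friedman \cite{Fr}. Irrational classes that are nef on very general fibres only were first found by Lesieutre \cite{Le}.

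Let $Y$ be the smooth projective toric surface over $\Z$ with rays $v_0,\dots,v_9$ equal to
$$(1,0),\ (3,1),\ (2,1),\ (1,1),\ (0,1),\ (-1,1),\ (-3,2),\ (-2,1),\ (-1,0),\ (0,-1).$$
Its boundary curves $D_0,\dots,D_9$ have self-intersections
$$-3,\ -1,\ -2,\ -2,\ -2,\ -3,\ -1,\ -2,\ -2,\ 0.$$
Let $x,y$ be the coordinates of the torus. Over $\Z[q,q^{-1}]$ we blow up the sections
$$p_1=\{xy^{-3}=-q\}\subset D_1,\qquad p_6=\{x^2y^3=-1\}\subset D_6,\qquad p_9=\{x=-1\}\subset D_9,$$
and then the point lying over $p_9$ on the strict transform of $D_9$. We denote by $E_1,E_6,E_9,E_9'$ the total transforms of the exceptional curves, and keep the notation $D_i$ for strict transforms.

We obtain a marked family of Looijenga pairs $(X_q,D)$ of Picard number $12$, with $D_0^2=D_5^2=-3$ and $D_i^2=-2$ otherwise. The intersection matrix of $D$ is negative definite, so $\Lambda$ has rank two.

\subsection{The roots and the period}

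The curve $G\subset Y$ given by $(1+x)^3+xy^{-3}=0$ has Newton triangle with vertices $(0,0)$, $(3,0)$, $(1,-3)$. Thus $G^2=9$, and $G$ cuts on the boundary the divisor $3p_9+p_6+p_1'$, where $p_1'=\{xy^{-3}=-1\}\subset D_1$. The classes
$$\alpha=E_9-E_9',\qquad\beta=G-3E_9-E_1-E_6$$
lie in $\Lambda$, and satisfy $\alpha^2=\beta^2=-2$, $\alpha\cdot\beta=3$. Their Gram determinant $-5$ is squarefree, so they form a basis of $\Lambda$. Their restrictions to $D$ are $\cO_D$ and $\cO_D(p_1'-p_1)$. Normalizing the period suitably, we have $\varphi(\alpha)=1$ and $\varphi(\beta)=q$.

The integer solutions of $a^2-3ab+b^2=1$ are $\pm(f_{2n-2},f_{2n})$, $n\in\Z$, where $f_{-2n}=-f_{2n}$. So the roots of $\Lambda$ are the classes $\pm\beta_n$, with
$$\beta_n=f_{2n-2}\alpha+f_{2n}\beta,\qquad\varphi(\beta_n)=q^{f_{2n}}.$$
Here $\beta_0=-\alpha$, $\beta_1=\beta$ and $\beta_{n+1}=3\beta_n-\beta_{n-1}$. The shift $\beta_n\mapsto\beta_{n+1}$ is an isometry of $\Lambda$, and $\beta_0\cdot\beta_n=2f_{2n-2}-3f_{2n}<0$ for all $n$. Hence $\beta_n\cdot\beta_l<0$ for all $n,l$.

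The dual lattice $\Lambda^\vee$ has basis $e_0=\frac15(3\alpha+2\beta)$, $e_1=\frac15(2\alpha+3\beta)$, and
\begin{equation}\label{eq:dual}
(se_0+te_1)^2=\tfrac25(s^2+3st+t^2).
\end{equation}
Its vectors of square $\frac25$ are therefore the $\pm e_n$, $n\in\Z$, where $e_{n+1}=3e_n-e_{n-1}$. The $e_n$ lie in the same half of the cone $x^2>0$. From the recurrences,
\begin{equation}\label{eq:pair}
e_n\cdot\beta_l=f_{2(l-n)},\qquad e_n\equiv(-1)^ne_0\pmod\Lambda.
\end{equation}
As $n\to\infty$, the ray of $e_n$ tends to the irrational isotropic ray spanned by
$$e_\infty=\alpha+\tfrac{3+\sqrt5}{2}\,\beta.$$

\subsection{The negative curves}

Let $(\mu_{ij})$ be the inverse of the matrix $(-D_i\cdot D_j)$. Its first three columns are
\begin{gather*}
\tfrac19\,(7,6,5,4,3,2,3,4,5,6),\qquad\tfrac1{15}\,(10,21,17,13,9,5,6,7,8,9),\\
\tfrac1{45}\,(25,51,77,58,39,20,21,22,23,24),
\end{gather*}
and the others are obtained from the symmetries $i\mapsto-i$ and $i\mapsto5-i$ of $\Z/10\Z$.

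We call $E\in\Pic(X_q)$ \emph{exceptional of type $j$} if $E^2=-1$, $E\cdot D_j=1$ and $E\cdot D_i=0$ for $i\neq j$. Every $(-1)$-curve is of this kind. The orthogonal projection of such a class to $\Lambda_\R$ is
$$\bar E=E+\sum_i\mu_{ij}D_i\in\Lambda^\vee.$$
For two exceptional classes $E,E'$ of types $j,k$ we have
\begin{equation}\label{eq:exc}
E\cdot E'=\bar E\cdot\bar E'-\mu_{jk}.
\end{equation}

\begin{lemma}\label{lem:exc}
An exceptional class has type $1$, $4$, $6$ or $9$, and its projection is $\pm e_n$ for some $n$. The sign is positive if the class is effective. Each $e_n$ lies in $\cP$, and is the projection of exactly two exceptional classes.
\end{lemma}

\begin{proof}
By \eqref{eq:exc}, $\bar E^2=\mu_{jj}-1$ equals $-\frac29$, $\frac25$ or $\frac{32}{45}$. Only the second value is allowed by \eqref{eq:dual}, and it corresponds to $j\in\{1,4,6,9\}$. If $E$ is effective, then $\bar E$ is an effective $\Q$-divisor of positive square, so it lies in $\cP$.

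Let $H$ be the class of a fibre of $x:Y\to\P^1$; note that $H\cdot G=3$. The classes $E_1$, $E_6$, $E_9'$ and $H-E_9$ are exceptional of types $1,6,9,4$. Intersecting them with $\alpha$ and $\beta$, we see that their projections are $e_0,e_0,e_1,e_1$. In particular $e_0$, and so every $e_n$, lies in $\cP$.

The classes having given intersection numbers with the $D_i$ form a coset of $\Lambda$, which projects bijectively onto a coset of $\Lambda$ in $\Lambda^\vee$. As $e_0\not\equiv-e_0\pmod\Lambda$, formula \eqref{eq:pair} shows that $e_n$ comes from one class of each of the types $1,6$ if $n$ is even, and of the types $4,9$ if $n$ is odd.
\end{proof}

The Fibonacci sequence is periodic modulo every integer, so the number $z$ of Theorem \ref{thm:fib} exists when $q$ has finite order. We set $z=\infty$ otherwise.

\begin{proposition}\label{prop:curves}
The set $\Delta(X_q)$ equals $\{\alpha,\beta_z\}$ if $z<\infty$, and $\{\alpha\}$ if $z=\infty$. The cone $F=\Nef(X_q)\cap\Lambda_\R$ is spanned by $e_0$ and $e_z$. The $(-1)$-curves are exactly the exceptional classes with projection $e_n$, where $n$ is an integer with $0\leq n\leq z$.
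\end{proposition}

\begin{proof}
By Lemma \ref{lem:exc}, the $(-1)$-curves are nonnegative on $\cP\cap\Lambda_\R$. So $F$ is cut out in this cone by the curves of $\Delta(X_q)$.

The class $\alpha$ belongs to $\Delta(X_q)$ by construction. Any other curve of $\Delta(X_q)$ is a root of $\Lambda$ that is nonnegative on the curves $\alpha$ and $E_1$. It is thus some $\beta_n$ with $n>0$, and $n\geq z$ because its period is trivial. There is at most one such curve, since $\beta_n\cdot\beta_l<0$. By \eqref{eq:pair}, the cone $F$ is spanned by $e_0,e_n$ if this curve exists, and by $e_0,e_\infty$ if it does not.

If $z<\infty$, then $\beta_z$ does not change sign on $F$, by Lemma \ref{lem:basic}~(3). As $e_0\cdot\beta_z>0>e_{z+1}\cdot\beta_z$, the second curve exists and $n=z$. This proves the first two assertions.

The projection of a $(-1)$-curve is nonnegative on $\Delta(X_q)$, so it lies in $F$. Conversely, let $E$ be exceptional of type $j$, with $\bar E=e_n\in F$. The class $e_n$ is nef and $E\cdot e_n>0$, so $E$ is effective by Lemma \ref{lem:basic}~(2). Since $E^2<0$, there is a negative curve $C$ with $E\cdot C\leq-1$. It lies neither in $D$ nor in $\Delta(X_q)$, so it is a $(-1)$-curve, say of type $k$ and with projection $e_l$.

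We have $e_n\cdot e_l\geq\frac25$, with equality only for $n=l$. Moreover $\mu_{jj}=\frac75$, while $\mu_{jk}\leq\frac35$ for distinct $j,k\in\{1,4,6,9\}$. Hence \eqref{eq:exc} forces $j=k$ and $n=l$, that is, $E=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
If $z=\infty$, Proposition \ref{prop:curves} gives infinitely many $(-1)$-curves. The nef class $e_\infty$ is isotropic, so it spans an extremal ray of $\cP$, and hence of $\Nef(X_q)$.

Let $z<\infty$. Then the negative curves are the ten components of $D$, the two curves of $\Delta(X_q)$, and $2z+2$ curves of self-intersection $-1$. Each spans its own extremal ray of the Mori cone.

By Zariski decomposition, any further extremal ray would be spanned by a nef class $v$ with $v^2=0$. On a surface of Picard number at least three, a $K$-negative extremal ray is spanned by a $(-1)$-curve. So $v\cdot D=0$, and $v\in F$. This is impossible, since every nonzero vector of $F$ has positive square.

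Hence the Mori cone has exactly $2z+14$ extremal rays, and $X_q$ is polyhedral. Its period has finite order, so it is a Mori dream space by Lemma \ref{lem:mds}.
\end{proof}

Over $\C$ every value of $z$ occurs, for $q$ of order $f_{2z}$. We deduce that the generic constancy of Mori chambers in families of Fano type \cite{CLZ} does not extend to Mori dream spaces of log Calabi--Yau type, even if the anticanonical class is big.

\begin{corollary}\label{cor:threefold}
There is a smooth projective family of complex rational threefolds $Z_q$, $q\in\C^*$, such that $-K_{Z_q}$ is big and contains a reduced simple normal crossings divisor. The fibre $Z_q$ is a Mori dream space exactly when $q$ is a root of unity, and the number of Mori chambers in the movable cones of these fibres is unbounded.
\end{corollary}

\begin{proof}
Let $A$ be relatively ample for the family $X_q$, and let $\pi:Z_q=\P(\cO\oplus A)\to X_q$. Let $S_-$ and $S_+$ be the sections with normal bundles $A^{-1}$ and $A$. The divisor $S_+$ is semiample, big, and trivial on $S_-$. So the anticanonical divisor $S_-+S_++\pi^*D$ has the required properties, and
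$$\Nef(Z_q)=\pi^*\Nef(X_q)+\R_{\geq0}S_+.$$
The Cox ring of $Z_q$ is a polynomial ring in two variables over that of $X_q$. By \cite{HK} and Theorem \ref{thm:fib}, $Z_q$ is a Mori dream space exactly when $q$ is a root of unity.

In this case each negative curve $C\subset X_q\simeq S_-$ defines a facet of $\Nef(Z_q)$. The curves contracted by this facet are negative on $S_-$, so they lie in $S_-$ and coincide with $C$. The contraction is therefore small, and its flip gives an adjacent chamber of the movable cone. Different facets give different chambers, so there are more than $2z+14$ chambers.
\end{proof}

\end{document}
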